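\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\textbf{MINIMAL ENTANGLEMENT AND A FRACTIONAL PAULI PRINCIPLE\\ IN THE ONE-DIMENSIONAL ANYONIC HUBBARD MODEL}\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-particle entanglement entropy of the anyonic Hubbard model is studied for arbitrary states of $N$ particles on $L$ sites. For a statistics parameter $\nu$ between $0$ (fermions) and $\pi$ (hard-core bosons), every state is shown to have entropy at least $\ln N-1+\nu\cot\nu$. With $\alpha=1-\nu/\pi$ and $L\ge 2N/\alpha$, the minimum entropy equals $\ln N-(1-N^{-\alpha})/\alpha$ up to an error bounded uniformly in $N$ and $\nu$. The largest possible $k$th eigenvalue of the one-particle density matrix, for $k\le N$, is shown to be $(N/k)^{\nu/\pi}$ up to absolute constant factors. The minimum R\'enyi entropies and bounds on the quasi-momentum distribution follow.
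\end{abstract}

\section{Introduction}

Exchange statistics limits how small the one-particle entropy of identical particles can be. For $N$ fermions the Pauli principle keeps it at or above $\ln N$ \cite{coleman}, whereas for a Bose condensate it vanishes. This paper works out the corresponding limit for one-dimensional anyons.

Ramadas and Sreedhar \cite{rs}, continuing earlier work with Mani \cite{mrs}, applied the information theoretic approach of Lo Franco and Compagno \cite{lfc} to the anyonic Hubbard model. By exact diagonalisation they obtained the entropy of two particles on two sites, and showed that it varies with the statistics parameter $\nu$. For the energy eigenstates, $\nu$ enters their formula only through the coupling $J\cos\nu$. It is therefore natural to ask what the statistics imposes by itself, whatever the couplings and the size of the system.

Existing many-particle calculations concern particular ground states. Santachiara, Stauffer and Cabra \cite{ssc} found numerically that the entropy of hard-core anyons on a ring behaves as $\ln N$ plus a function of the statistics. Guo, Hao and Chen \cite{ghc} treated finite repulsion, and Sreedhar and Ramadas \cite{sr} treated anyon composites. Sharp bounds over all states are known for hard-core bosons, where Tennie, Vedral and Schilling \cite{tvs} showed that the largest occupation of an orbital is $N(L-N+1)/L$. Reuvers \cite{reuvers} has recently obtained such bounds for the symmetry types labelled by Young diagrams. Neither result covers a fractional exchange phase. For anyons in the continuum, Bo\.zejko, Lytvynov and Wysocza\'nski \cite{blw} showed that the occupation of an orbital can exceed one, and left open whether it stays bounded.

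We determine the minimum entropy over all states, for every $N$ and every $0<\nu<\pi$, to within an absolute additive constant. We also find the fractional Pauli principle behind it. The starting point is the observation that the anyon algebra makes a complex combination of the particle and hole density matrices triangular.

Relations between the two Hermitian components of a triangular operator go back to Matsaev, Gohberg and Krein \cite{gk}. Our first entropy bound has a short, self-contained proof. The finer bounds use Hein\"avaara's tracial joint spectral measure \cite{hein}, which Long \cite{long} has recently combined with logarithmic determinants to find the sharp norms of triangular projections. Our trial states use a lattice form of the well-known representation of anyons as exponentials of a free boson field \cite{cm}.

Sec.~\ref{s:info} recalls the definition of the entropy, and Sec.~\ref{s:model} introduces the model and the triangular matrix. The results on the von Neumann entropy are in Sec.~\ref{s:ent}. Sec.~\ref{s:corr} treats the occupation numbers and the R\'enyi entropies, and Sec.~\ref{s:mom} the quasi-momentum distribution. A summary follows, and the longer proofs are in the appendices.

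\section{Information Theoretic Approach to Quantum Entanglement}\label{s:info}

Let $x=(j,s)$ label a site $j\in\{1,\dots,L\}$ and a spin $s\in\{\uparrow,\downarrow\}$. Let $\ket\Phi$ be a normalised $N$-particle state, and let $M$ be any set of sites with non-zero mean occupation. The partial trace over one particle in $M$ gives \cite{lfc,rs}
\begin{equation}
\rho_M^{(N-1)}=\frac1{N_M}\sum_{x\in M}a_x\ket\Phi\bra\Phi a_x^\dagger,
\qquad N_M=\sum_{x\in M}\braket{\Phi|a_x^\dagger a_x|\Phi}.
\end{equation}
The entanglement entropy is $E_M(\Phi)=S[\rho_M^{(N-1)}]$, where $S[\rho]=-\tr\rho\ln\rho$. A single site corresponds to a local measurement, and the whole chain to a non-local one. In the latter case we write $E(\Phi)$.

Define the particle and hole density matrices on $M$ by
\begin{equation}
\gamma_{xy}=\braket{\Phi|a_x^\dagger a_y|\Phi},\qquad
\eta_{xy}=\braket{\Phi|a_ya_x^\dagger|\Phi}.
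\end{equation}
Both are positive semidefinite. The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $\gamma$ are the occupation numbers, and they sum to $N_M$. Since $\gamma$ is the Gram matrix of the vectors $a_x\ket\Phi$, the matrices $\gamma/N_M$ and $\rho_M^{(N-1)}$ have the same non-zero eigenvalues. Hence
\begin{equation}\label{E}
E_M(\Phi)=\ln N_M-\frac1{N_M}\sum_k\lambda_k\ln\lambda_k .
\end{equation}

\section{The Anyonic Hubbard Model}\label{s:model}

At fixed particle number, the Hamiltonian of \cite{rs} is
\begin{equation}\label{H}
\begin{aligned}
H={}&-\kappa\sum_{\langle i,j\rangle,s}a^\dagger_{i,s}a_{j,s}+U\sum_in_{i,\uparrow}n_{i,\downarrow}\\
&+\sum_{\langle i,j\rangle,s,s'}\left(Vn_{i,s}n_{j,s'}+Ja^\dagger_{i,s}a^\dagger_{j,s'}a_{i,s'}a_{j,s}\right),
\end{aligned}
\end{equation}
where $n_{i,s}=a^\dagger_{i,s}a_{i,s}$ and
\begin{equation}\label{alg}
\begin{aligned}
a_{j,s}a_{k,s'}+e^{i\nu\sgn(j-k)}a_{k,s'}a_{j,s}&=0,\\
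a_{j,s}a^\dagger_{k,s'}+e^{-i\nu\sgn(j-k)}a^\dagger_{k,s'}a_{j,s}&=\delta_{jk}\delta_{ss'},
\end{aligned}
\end{equation}
with $\sgn 0=0$. Our bounds use only the algebra (\ref{alg}). They therefore hold for every eigenstate of (\ref{H}), at all couplings, and at all times in any external field.

Complex conjugation reverses the sign of $\nu$, so we take $0<\nu<\pi$. Throughout,
\begin{equation}
w=e^{i\nu},\qquad \alpha=1-\frac\nu\pi,\qquad P=\frac\pi\nu=\frac1{1-\alpha}.
\end{equation}
We write $\Gamma=\{X+wY:X,Y\ge0\}$ for the sector $0\le\arg\zeta\le\nu$. Logarithms and powers take their principal values.

\subsection{A Triangular Matrix}

For $x=(i,s)$ and $y=(j,s')$, the second line of (\ref{alg}) gives
\[
\eta_{xy}+e^{i\nu\sgn(i-j)}\gamma_{xy}=\delta_{xy}.
\]
The entries of the matrix
\begin{equation}
Z=\eta+w\gamma
\end{equation}
therefore vanish for $i>j$, so $Z$ is block upper triangular. Its diagonal block at site $j$ is $1-\gamma^{(j)}+w\gamma^{(j)}$, where $\gamma^{(j)}$ is the on-site block of $\gamma$. Positivity of $\gamma$ and $\eta$ gives $0\le\gamma^{(j)}\le1$. If $d_x$ denotes the eigenvalues of these on-site blocks, the eigenvalues of $Z$ are $z_x=1-d_x+wd_x$. We will need only that
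\begin{equation}\label{z}
z_x\in\Gamma,\qquad |z_x|\le1,\qquad \sum_x\im z_x=N_M\sin\nu .
\end{equation}

\section{Entanglement Entropy}\label{s:ent}

\subsection{A Bound for All States}

\begin{theorem}\label{t1}
For every $L$, $N$, $\ket\Phi$ and $M$,
\begin{equation}\label{main}
E_M(\Phi)\ \ge\ \ln N_M-1+\nu\cot\nu .
\end{equation}
\end{theorem}

\noindent Proof: Put $Z_t=t\eta+w\gamma$ for $0\le t\le1$. All expectation values of $Z_t$ lie in $\Gamma$, and hence so do its eigenvalues. For $s>0$, the matrices $\ln(s+Z_t)$ and $R=(s+Z_t)^{-1}$ are thus smooth in $t$. Since $(R-R^\dagger)/2i=-\sin\nu\,R\gamma R^\dagger$,
\[
\frac{d}{dt}\im\tr\ln(s+Z_t)=\im\tr(\eta R)=-\sin\nu\,\tr(\eta R\gamma R^\dagger)\le0 .
\]
Comparing $t=1$ with $t=0$, we get
\begin{equation}\label{args}
\sum_x\arg(s+z_x)\le\sum_k\arg(s+w\lambda_k).
\end{equation}

For $z\in\Gamma$ and $T\to\infty$,
\[
\int_0^T\arg(s+z)\,ds=(1+\ln T)\im z-\im(z\ln z)+o(1).
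\]
Integrate (\ref{args}) over $s$. The terms in $1+\ln T$ cancel by (\ref{z}), leaving $\sum_k\im[w\lambda_k\ln(w\lambda_k)]\le\sum_x\im(z_x\ln z_x)$. That is,
\begin{equation}\label{refined}
\sin\nu\sum_k\lambda_k\ln\lambda_k+N_M\,\nu\cos\nu\le\sum_x\im(z_x\ln z_x).
\end{equation}

As $\varphi\cos\varphi\le\sin\varphi$ on $[0,\pi]$, we have $\im(z\ln z)\le(1+\ln|z|)\im z$. By (\ref{z}), the right side of (\ref{refined}) is then at most $N_M\sin\nu$. Hence
\begin{equation}\label{llogl}
\sum_k\lambda_k\ln\lambda_k\le N_M(1-\nu\cot\nu),
\end{equation}
and (\ref{E}) completes the proof. \qed

\medskip
As $\nu\to0$, (\ref{main}) becomes the sharp fermionic bound. The entropy is also at most $\ln 2L$. At fixed filling $N/L$ and fixed $\nu<\pi$, \emph{every} state therefore has $E=\ln N+O(1)$. This is the growth observed in \cite{ssc} for one ground state.

The statement fails at $\nu=\pi$. There the uniform superposition of all spin-polarised configurations has one eigenvalue $N(L-N+1)/L$ and $L-1$ equal smaller ones, so that $E=(N/L)\ln N+O(1)$.

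The proof also covers the anyonic Hubbard model with bosonic on-site relations \cite{keilmann}, with the off-site relations still written as in (\ref{alg}). In that case $z_j=1+(1+w)\langle n_j\rangle$, and the right side of (\ref{main}) is lowered by $\ln[1+2\cos(\nu/2)\max_j\langle n_j\rangle]$.

\subsection{The Minimum Entropy}

The constant in (\ref{main}) diverges as $\nu\to\pi$. The next result shows that this divergence is real, and describes how a finite particle number cuts it off. Define
\begin{equation}\label{F}
F_\alpha(N)=\ln N-\frac{1-N^{-\alpha}}\alpha=\int_1^N(1-t^{-\alpha})\frac{dt}t .
\end{equation}

\begin{theorem}\label{t2}
For all $N\ge1$, $0<\nu<\pi$ and $L\ge2N/\alpha$,
\begin{equation}
F_\alpha(N)-4\ \le\ \min_\Phi E(\Phi)\ \le\ F_\alpha(N)+18 .
\end{equation}
The lower bound holds for every $L$.
\end{theorem}

The lower bound is proved in Appendix~\ref{a:upper} and the upper bound in Appendix~\ref{a:lower}.

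For $\alpha\ln N\ll1$ we have $F_\alpha\simeq\frac\alpha2\ln^2N$, which tends to the bosonic value zero as $\alpha\to0$. As $N\to\infty$ at fixed $\alpha$, we have $F_\alpha=\ln N-1/\alpha+o(1)$, which is the fermionic value less a constant. The crossover occurs at $\ln N\sim1/\alpha$.

Letting $N\to\infty$, and using $\cot\pi\alpha\le1/(\pi\alpha)$, we obtain
\begin{equation}\label{deficit}
\frac1\alpha-18\ \le\ \sup_{N,L,\Phi}\big[\ln N-E(\Phi)\big]\ \le\ 1-\nu\cot\nu\ \le\ \frac1\alpha .
\end{equation}
The constant in Theorem~\ref{t1} is thus optimal up to an absolute additive error, and its leading behaviour as $\nu\to\pi$ is exact.

\section{Correlation Functions}\label{s:corr}

\subsection{A Fractional Pauli Principle}

We turn to the individual eigenvalues of the two-point function $\gamma$ on the whole chain.

\begin{theorem}\label{t3}
\emph{(a)} Every $N$-particle state, on any number of sites, satisfies
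\begin{equation}
\lambda_k\le\left(\frac{34N}k\right)^{\nu/\pi}\qquad\text{for all }k .
\end{equation}
\emph{(b)} Every such state satisfies
\begin{equation}\label{moments}
\tr\gamma^p\le N\,\frac{p\sin\nu}{\sin p\nu}\qquad\text{for }1\le p<\frac\pi\nu ,
\end{equation}
and the reverse inequality for $0<p\le1$.

\noindent\emph{(c)} If $L\ge2N$ and $1\le k\le N$, some $N$-particle state has $\lambda_k\ge\frac1{90}(N/k)^{\nu/\pi}$.
\end{theorem}

Parts (a) and (b) are proved in Appendix~\ref{a:upper}, and part (c) in Appendix~\ref{a:lower}. The proofs of (a) and (b) apply to any region $M$, with $N_M$ in place of $N$. So does the lower bound of Theorem~\ref{t2}, provided $N_M\ge1$.

As $\nu\to0$, part (a) reduces to the Pauli principle $\lambda_k\le1$. For any $\nu>0$ an orbital can hold arbitrarily many anyons. For any $\nu<\pi$ it can hold only a fraction of order $N^{-\alpha}$ of them, so no Hamiltonian can make them condense.

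\subsection{R\'enyi Entropies}

Let $E^{(p)}(\Phi)=(1-p)^{-1}\ln\tr(\gamma/N)^p$, with $E^{(1)}=E$. The statistics parameter sets a critical value of the index $p$.

\begin{theorem}\label{t4}
Fix $p>0$ and $0<\nu<\pi$. As $N\to\infty$, uniformly in $L\ge2N$,
\begin{equation}
\min_\Phi E^{(p)}(\Phi)=O(1)+
\begin{cases}
\ln N,&p<\pi/\nu,\\[2pt]
\ln N-\dfrac{\ln\ln N}{p-1},&p=\pi/\nu,\\[8pt]
\dfrac{p\,\alpha}{p-1}\ln N,&p>\pi/\nu .
\end{cases}
\end{equation}
\end{theorem}

\noindent Proof: For $p<P$, the lower bound follows from (\ref{moments}), or from (\ref{main}) if $p=1$. Any state of the occupation basis has $E^{(p)}=\ln N$.

For $p\ge P$, Theorem~\ref{t3}(a) and the bound $\lambda_k\le N/k<1$ for $k>N$ give
\[
\tr\gamma^p\le N+\sum_{k\le N}(34N/k)^{p/P}.
\]
This is $O(N\ln N)$ for $p=P$ and $O(N^{p/P})$ for $p>P$. The second order is attained by Theorem~\ref{t3}(c) with $k=1$, and the first by (\ref{critical}) in Appendix~\ref{a:lower}. \qed

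\section{Quasi-momentum Distribution}\label{s:mom}

For $q=2\pi l/L$, $l=1,\dots,L$, the occupations
\[
\tilde n_{q,s}=\frac1L\sum_{j,j'}e^{iq(j-j')}\gamma_{(j,s),(j',s)}
\]
are the diagonal entries of $\gamma$ in an orthonormal basis. By Schur's theorem they are majorised by the $\lambda_k$. Theorem~\ref{t3} and (\ref{llogl}) then give, in every state and for $1\le p<\pi/\nu$,
\begin{equation}
\begin{gathered}
\tilde n_{q,s}\le(34N)^{\nu/\pi},\qquad
\sum_{q,s}\tilde n_{q,s}^{\,p}\le N\frac{p\sin\nu}{\sin p\nu},\\
\sum_{q,s}\tilde n_{q,s}\ln\tilde n_{q,s}\le N(1-\nu\cot\nu).
\end{gathered}
\end{equation}
These bounds rest only on the positivity of $\gamma$ and $\eta$ and on (\ref{z}). They hold equally in the grand canonical states considered in \cite{rs}, with $N$ the mean particle number.

\section{Summary and Outlook}

The anyon algebra makes $\eta+e^{i\nu}\gamma$ triangular. This fact yields an entropy bound and a fractional Pauli principle for all states of the anyonic Hubbard model. Trial states show that the bounds give the minimum entropy up to an absolute constant, and the largest occupation numbers up to absolute factors.

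The constants $4$, $18$, $34$ and $90$ have not been optimised. We have not found the exact value of the supremum in (\ref{deficit}). It is positive for $\alpha<1/18$, but we do not know whether it is positive for small $\nu$. The trial states are not claimed to be eigenstates of (\ref{H}), and it would be interesting to know how closely ground states of short-range Hamiltonians can approach the minimum.

\appendix

\section{The Tail of the Occupation Spectrum}\label{a:tail}

We use the main theorem of \cite{hein}. For Hermitian matrices $A$ and $B$ there is a positive measure $\mu$ on $\mathbb R^2$ such that, for all real $c_1,c_2$,
\begin{equation}\label{tjsm}
\tr\tilde f(c_1A+c_2B)=\int f(c_1X+c_2Y)\,d\mu(X,Y),\qquad
\tilde f(\lambda)=\int_0^1f(\lambda u)\frac{1-u}u\,du .
\end{equation}
Here $f$ is any measurable function for which $f(u)/u$ is locally integrable.

Take $A=\eta$ and $B=\gamma$. The choice $f(u)=\max(-u,0)$ shows that $\mu$ is carried by the quadrant $X,Y\ge0$. All our integrands vanish at the origin, which we discard. The choice $f(u)=|u|^p$, $p>0$, gives
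\begin{equation}\label{powers}
\tr\gamma^p=p(p+1)\int Y^pd\mu,\qquad
\tr(\eta+c\gamma)^p=p(p+1)\int(X+cY)^pd\mu\quad(c>0).
\end{equation}
In particular $\mu$ is $\sigma$-finite.

Both sides of the second identity are holomorphic for $c\notin(-\infty,0]$. On the right this follows by dominated convergence. On the left, once the common kernel of $\eta$ and $\gamma$ is removed, the spectrum of $\eta+c\gamma$ avoids $(-\infty,0]$. We may therefore set $c=w$. With $\zeta=X+wY$,
\begin{equation}\label{cont}
\sum_xz_x^p=p(p+1)\int\zeta^p\,d\mu .
\end{equation}

For $\zeta\in\Gamma$ and $s>0$, let
\[
\omega_s(\zeta)=\frac1\pi\arg(s^P+\zeta^P)\in[0,1].
\]
Take the imaginary part of the standard integral $\int_0^\infty\ln(1+\xi/v)\,d(v^q)=\pi\xi^q/\sin\pi q$, valid for $0<q<1$. With $v=s^P$, $\xi=\zeta^P$ and $q=p/P$, this gives
\begin{equation}\label{mellin}
\int_0^\infty\omega_s(\zeta)\,ps^{p-1}ds=\frac{\im\zeta^p}{\sin p\nu},\qquad0<p<P .
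\end{equation}
For $p=1$ the right side equals $Y$. Thus $s\mapsto\omega_s(\zeta)$ takes values in $[0,1]$ and has integral $Y$. Comparing it with the indicator function of $[0,Y]$, we find
\begin{equation}\label{bath}
(Y-t)_+\le\int_t^\infty\omega_s(\zeta)\,ds\quad(t>0),\qquad
Y^p\le\frac{\im\zeta^p}{\sin p\nu}\quad(1\le p<P).
\end{equation}
The second inequality is reversed for $p\le1$, where the weight $ps^{p-1}$ is non-increasing.

By (\ref{cont}), (\ref{mellin}) and Tonelli's theorem, the two non-negative sides of
\begin{equation}\label{omega}
\int\omega_s(\zeta)\,d\mu=\sum_x\int_0^1\omega_s(uz_x)\frac{1-u}u\,du
\end{equation}
have the same finite Mellin transform in $s$ for $0<p<P$. Hence (\ref{omega}) holds for almost every $s$.

For $z\in\Gamma$ with $|z|\le1$, concavity of the sine on $[0,\pi]$ gives
\begin{equation}\label{sine}
\im z^p\le p\im z\quad(1\le p\le P),\qquad \im z^p\ge p\im z\quad(0<p\le1).
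\end{equation}
For $s>1$ and $0\le u\le1$ it follows that
\[
\omega_s(uz_x)\le\frac{u^P\im z_x^P}{\pi(s^P-1)}\le\frac{u^P\im z_x}{\nu(s^P-1)}.
\]
Insert this in (\ref{omega}), and use (\ref{z}) and (\ref{bath}). For $t>1$,
\begin{equation}\label{pretail}
\int(Y-t)_+\,d\mu\le\frac{N\sin\nu}{\nu P(P+1)}\int_t^\infty\frac{ds}{s^P-1}
\le\frac{N\sin\nu}{(\pi-\nu)P(P+1)}\,\frac t{t^P-1}.
\end{equation}
The last step uses $s^P-1\ge s^P(1-t^{-P})$ and $\nu(P-1)=\pi-\nu$.

By (\ref{tjsm}), the left side of (\ref{pretail}) equals $\frac12\sum_k\lambda_kg(t/\lambda_k)$. Here $g(r)=0$ for $r\ge1$, and for $0<r<1$
\begin{equation}\label{g}
g(r)=2\int_r^1\frac{(u-r)(1-u)}u\,du=1-r^2+2r\ln r .
\end{equation}
The integral shows that $g$ is non-increasing, with $(1-r)^3/3\le g(r)\le1$. We have proved that
\begin{equation}\label{tail}
\sum_k\lambda_k\,g(t/\lambda_k)\le c_\nu\frac{Nt}{t^P-1}\quad(t>1),\qquad
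c_\nu=\frac{2\sin\nu}{(\pi-\nu)P(P+1)} .
\end{equation}
The inequalities $\sin\nu\le\pi-\nu$ and $\sin\nu\le4\nu(\pi-\nu)/\pi^2$ give, respectively,
\begin{equation}\label{cnu}
c_\nu\le1,\qquad c_\nu\le\frac8{\pi P^2(P+1)} .
\end{equation}

\section{Bounds for Arbitrary States}\label{a:upper}

\paragraph{Theorem \ref{t3}(b).} For $1\le p<P$, equations (\ref{powers}), (\ref{bath}), (\ref{cont}) and (\ref{sine}) give
\[
\tr\gamma^p\le\frac{\sum_x\im z_x^p}{\sin p\nu}\le N\frac{p\sin\nu}{\sin p\nu}.
\]
Both inequalities are reversed for $p\le1$.

\paragraph{Theorem \ref{t3}(a).} If $k>N$, then $\lambda_k\le N/k\le(N/k)^{1/P}$. Let $k\le N$, and put $r=P/(P+1)$ and $t=r\lambda_k$. If $t>1$, each of the first $k$ terms in (\ref{tail}) is at least $\lambda_k/[3(P+1)^3]$. Hence
\[
t^P-1\le3(P+1)^3\,r\,c_\nu\frac Nk\le\frac{24}{\pi r}\,\frac Nk .
\]
This holds trivially for $t\le1$ as well. Since $r^{-P}\le e$ and $r^{-P-1}\le4$ for $P\ge1$,
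\[
\lambda_k^P=r^{-P}t^P\le e+\frac{96}\pi\,\frac Nk\le\frac{34N}k .
\]

\paragraph{Lower bound in Theorem \ref{t2}.} For $1\le N\le2$ we have $F_\alpha(N)<4$, so assume $N>2$. For $2\le\lambda\le N$,
\[
\int_2^Ng(t/\lambda)\frac{dt}t=\int_{2/\lambda}^1g(r)\frac{dr}r
\ge\ln\frac\lambda2-\int_0^1(r-2\ln r)\,dr=\ln\frac\lambda2-\frac52 .
\]
The final bound also holds for $\lambda<2$, where it is negative. Since $P\ge1+\alpha$,
\[
\int_2^N\frac{dt}{t^P-1}\le\int_2^N\left(\frac1{t^{1+\alpha}}+\frac1{t(t-1)}\right)dt\le\frac{1-N^{-\alpha}}\alpha+\ln2 .
\]
All $\lambda_k$ are at most $N$. Integrating (\ref{tail}) against $dt/t$ from $2$ to $N$, with $c_\nu\le1$, therefore gives
\[
\frac1N\sum_k\lambda_k\ln\lambda_k\le\frac{1-N^{-\alpha}}\alpha+\frac52+2\ln2 .
\]
As $\frac52+2\ln2<4$, the claim follows from (\ref{E}).

\section{Trial States}\label{a:trial}

We use spin-up particles only and drop the spin label. A state on a short chain extends to a longer one by adding empty sites. Put $\theta=\pi-\nu=\pi\alpha$. For $j<k$, the algebra (\ref{alg}) reads
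\begin{equation}\label{alg2}
a_ja_k=e^{i\theta}a_ka_j,\qquad a_ja_k^\dagger=e^{-i\theta}a_k^\dagger a_j,
\end{equation}
and on each site $a_j^2=0$ and $\{a_j,a_j^\dagger\}=1$.

We may work in any representation of these relations. Indeed, the operators $a_k\exp(i\nu\sum_{l<k}n_l)$ are canonical fermions, so the algebra generated is the full matrix algebra of the Fock space. A state with exactly $N$ particles in any representation therefore has the same expectation values as a mixture of pure $N$-particle Fock states. Its one-particle density matrix $\hat\gamma$ is the corresponding average. Thus, \emph{for any convex function of $\gamma$, some pure $N$-particle state attains at least the value at $\hat\gamma$}.

\subsection{Auxiliary Operators}

For $b=1,\dots,B$, define vectors in $L^2(0,2\pi)$ by
\[
u_b(q)=\tfrac12\sqrt{\alpha\cot(q/4)}\,\big(e^{-iqb}-1\big).
\]
Write $\cot(q/4)=\cot(q/2)+1/\sin(q/2)$ and use the reflection $q\to2\pi-q$. For integers $r\ge1$,
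\begin{align*}
\int_0^{2\pi}\cot\frac q4\,\sin rq\,dq&=\int_0^{2\pi}\cot\frac q2\,\sin rq\,dq=2\pi,\\
\int_0^{2\pi}\cot\frac q4\,(1-\cos rq)\,dq&=\int_0^{2\pi}2\sum_{l=1}^r\sin\frac{(2l-1)q}2\,dq=4D_r,
\end{align*}
where $D_r=\sum_{l=1}^r(l-\frac12)^{-1}\le2+\ln r$. Consequently
\[
\im\langle u_b,u_c\rangle=\frac\theta2\sgn(b-c),\qquad \tfrac12\|u_b-u_c\|^2=\alpha D_{|b-c|}.
\]

Let $W_b$ be the unitary displacement operator by $u_b$ on the boson Fock space over the span of these vectors, and let $\Omega$ be the vacuum. The Weyl relation $W_bW_c=e^{-2i\im\langle u_b,u_c\rangle}W_cW_b$ gives $W_bW_c=e^{i\theta}W_cW_b$ for $b<c$. The Gram matrix $G_{bc}=\langle W_b\Omega,W_c\Omega\rangle$ of the coherent states has entries
\begin{equation}\label{G}
G_{bb}=1,\qquad G_{b,b+r}=e^{-i\theta/2}e^{-\alpha D_r},\qquad |G_{b,b+r}|\ge e^{-2\alpha}r^{-\alpha}.
\end{equation}

Let $\rho_1\ge\dots\ge\rho_B$ be the eigenvalues of $G/B$. For $k\le B$, split $\{1,\dots,B\}$ into $k$ non-empty intervals of length at most $\lceil B/k\rceil$. Within an interval $|b-c|\le B/k$, so
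\[
\re G_{bc}\ge A\,(k/B)^\alpha,\qquad A=e^{-2\alpha}\cos\frac{\pi\alpha}2\ge1-3\alpha .
\]
The normalised indicator vectors of the intervals are orthonormal. Using them in Ky Fan's maximum principle gives
\begin{equation}\label{kyfan}
\rho_1+\dots+\rho_k\ge A\,(k/B)^\alpha .
\end{equation}

We also need a bound on the top eigenvalue that does not degenerate as $\nu\to0$. Take the unit vector $f_b=B^{-1/2}e^{i\theta b/(2B)}$. Since $\cos[\frac\theta2(1-\frac rB)]\ge\sin\frac{\pi r}{2B}\ge\frac rB$,
\begin{equation}\label{top}
\langle f,Gf\rangle\ge1+\frac{2e^{-2}}{B^{1+\alpha}}\sum_{r=1}^{B-1}(B-r)\frac rB
=1+\frac{B^2-1}{3e^2B^{1+\alpha}}\ge\frac{B^{1-\alpha}}{3e^2}.
\end{equation}

\subsection{States with Fixed Particle Number}

Divide $L=Bm>N$ sites into $B$ consecutive blocks of $m$ sites, and let $b(j)$ be the block containing $j$. Place a qubit with lowering operator $\sigma_j$ on each site. Let $K_j$ count the occupied sites to the left of $j$ \emph{within its block}, and set
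\[
a_j=W_{b(j)}\otimes\sigma_je^{i\theta K_j}.
\]
These operators satisfy the on-site relations and (\ref{alg2}). The phase comes from the string within a block, and from the $W_b$ between blocks.

Let $\ket{\mathcal D_N}$ be the normalised uniform superposition of all configurations with $N$ occupied sites. Since $a_j^\dagger a_j=\sigma_j^\dagger\sigma_j$, the state $\Psi=\Omega\otimes\mathcal D_N$ has exactly $N$ particles. Counting configurations gives
\[
v_j:=\braket{\mathcal D_{N-1}|\sigma_je^{i\theta K_j}|\mathcal D_N}=\frac{\sqrt{N(L-N+1)}}L\;\mathbb E\,e^{i\theta K_j}.
\]
The average is over uniform placements of $N-1$ particles on the sites other than $j$. It depends only on the number $r\in\{0,\dots,m-1\}$ of sites preceding $j$ in its block, so we may regard $v$ as a vector in $\mathbb C^m$.

Split each vector $a_j\Psi$ into its component $v_jW_{b(j)}\Omega\otimes\mathcal D_{N-1}$ and a remainder whose qubit part is orthogonal to $\mathcal D_{N-1}$. The Gram matrix splits accordingly:
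\begin{equation}\label{split}
\hat\gamma=G\otimes\bar vv^T+\gamma',\qquad\gamma'\ge0 .
\end{equation}

The variable $K_j$ is hypergeometric, so $\operatorname{Var}K_j\le\mathbb EK_j\le rN/L$. If $K_j'$ is an independent copy,
\[
|\mathbb Ee^{i\theta K_j}|^2=\mathbb E\cos\theta(K_j-K_j')\ge1-\theta^2rN/L .
\]
Summing over $j$, we find that the weight of the remainder is
\begin{equation}\label{delta}
\delta:=\frac{\tr\gamma'}N=1-\frac1N\sum_{j=1}^L|v_j|^2\le\frac NL+\frac{\theta^2N}{2B}.
\end{equation}

\section{Attainment of the Bounds}\label{a:lower}

\paragraph{Theorem \ref{t3}(c).} Take $m=1$ and $B=L=2N$. Then $|v|^2=(N+1)/(4N)$, and (\ref{split}) gives $\hat\gamma\ge G/4$. By (\ref{top}) and convexity, some pure $N$-particle state on $2N$ sites has
\[
\lambda_1\ge\frac{(2N)^{\nu/\pi}}{12e^2}\ge\frac{(2N)^{\nu/\pi}}{90}.
\]

For general $k$, let $N'=\lfloor N/k\rfloor$, so that $2N'\ge N/k$. Place $k$ such states, of $N'$ particles each, on consecutive segments of $2N'$ sites. Put the remaining particles on further sites, one per site. At most $2N$ sites are used. Each segment has a definite particle number, so $\gamma$ is block diagonal. For $i,j$ in one segment, $a_i^\dagger a_j$ commutes with all operators outside it, so each block is that of the isolated segment. There are thus $k$ eigenvalues of size at least $(N/k)^{\nu/\pi}/90$.

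\paragraph{The case $p=P$ of Theorem \ref{t4}.} Keep $m=1$ and $B=2N$. For $k\le B$, (\ref{kyfan}) shows that the $k$ largest eigenvalues of $\hat\gamma$ sum to at least
\[
\frac A4B^{1-\alpha}k^\alpha\ge\sum_{i=1}^k\frac{A\alpha}4\Big(\frac Bi\Big)^{1/P}.
\]
Sums of an increasing convex function respect weak majorisation. Hence
\begin{equation}\label{critical}
\tr\hat\gamma^P\ge\Big(\frac{A\alpha}4\Big)^PB\sum_{i=1}^B\frac1i\ge\Big(\frac{A\alpha}4\Big)^P\,2N\ln2N .
\end{equation}
By convexity, some pure state satisfies the same bound.

\paragraph{Upper bound in Theorem \ref{t2}.} We first estimate $S[G/B]$, by comparison with the probabilities $\pi_i=[i^\alpha-(i-1)^\alpha]/B^\alpha$. They satisfy $\pi_1=B^{-\alpha}$ and $\pi_i\ge\alpha i^{\alpha-1}B^{-\alpha}$. Gibbs' inequality gives
\begin{equation}\label{gibbs}
S[G/B]\le-\sum_i\rho_i\ln\pi_i\le\ln B+(1-\rho_1)\ln\frac1\alpha-(1-\alpha)\sum_i\rho_i\ln\frac Bi .
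\end{equation}
By (\ref{kyfan}), $1-\rho_1\le1-B^{-\alpha}+3\alpha$. By (\ref{kyfan}) and $\lfloor t\rfloor\ge t/2$,
\[
\sum_i\rho_i\ln\frac Bi=\int_1^B\Big(\sum_{i\le t}\rho_i\Big)\frac{dt}t\ge2^{-\alpha}A\,\frac{1-B^{-\alpha}}\alpha .
\]
Moreover $(1-\alpha)2^{-\alpha}A\ge1-(4+\ln2)\alpha$ and $3\alpha\ln(1/\alpha)\le3/e$. Since $4+\ln2+3/e<5.8$, (\ref{gibbs}) yields
\[
S[G/B]\le F_\alpha(B)+(1-B^{-\alpha})\ln\frac1\alpha+5.8\le F_\alpha(B/\alpha)+5.8 .
\]
The last step follows from the integral in (\ref{F}).

Choose $B=\lceil\alpha N\rceil$. If $B\ge2$, then $B/\alpha\le2N$, and $F_\alpha(2N)\le F_\alpha(N)+\ln2$. If $B=1$, then $S[G/B]=0$. In both cases
\[
S[G/B]\le F_\alpha(N)+6.5 .
\]

Now choose $m=\lceil N/(\alpha B)\rceil$, so that $N/\alpha\le L\le2N/\alpha$. Equation (\ref{delta}) gives $\delta\le(1+\pi^2/2)\alpha<6\alpha$. By (\ref{split}), $\hat\gamma/N$ is a mixture of two density matrices with weights $1-\delta$ and $\delta$. The first has entropy $S[G/B]$, and the second has entropy at most $\ln L$. Mixing adds at most $\ln2$, so
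\begin{align*}
S[\hat\gamma/N]&\le\ln2+(1-\delta)S[G/B]+\delta\ln L\\
&\le F_\alpha(N)+7.2+\delta\,[\ln L-F_\alpha(N)]\\
&\le F_\alpha(N)+7.2+6\alpha\Big(\ln\frac2\alpha+\frac1\alpha\Big)\\
&\le F_\alpha(N)+7.2+\frac{12}e+6\ <\ F_\alpha(N)+18 .
\end{align*}
The entropy is concave, so some pure $N$-particle state has $E(\Phi)\le S[\hat\gamma/N]$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{coleman} A. J. Coleman, Structure of fermion density matrices, Rev. Mod. Phys. \textbf{35}, 668 (1963).
\bibitem{rs} Ramadas N and V. V. Sreedhar, Quantum entanglement in the one-dimensional anyonic Hubbard model, arXiv:2110.11673.
\bibitem{mrs} H. S. Mani, Ramadas N and V. V. Sreedhar, Quantum entanglement in one-dimensional anyons, arXiv:1910.02654.
\bibitem{lfc} R. Lo Franco and G. Compagno, Quantum entanglement of identical particles by standard information-theoretic notions, Sci. Rep. \textbf{6}, 20603 (2016).
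\bibitem{ssc} R. Santachiara, F. Stauffer and D. C. Cabra, Entanglement properties and momentum distributions of hard-core anyons on a ring, arXiv:cond-mat/0610402.
\bibitem{ghc} H. Guo, Y. Hao and S. Chen, Quantum entanglement of particles on a ring with fractional statistics, arXiv:0906.0536.
\bibitem{sr} V. V. Sreedhar and N. Ramadas, Quantum entanglement of anyon composites, arXiv:2209.10925.
\bibitem{tvs} F. Tennie, V. Vedral and C. Schilling, Universal upper bounds on the Bose--Einstein condensate and the Hubbard star, arXiv:1707.07004.
\bibitem{reuvers} R. Reuvers, Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry, arXiv:2609.33498.
\bibitem{blw} M. Bo\.zejko, E. Lytvynov and J. Wysocza\'nski, Noncommutative L\'evy processes for generalized (particularly anyon) statistics, arXiv:1106.2933, Sec.~3.
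\bibitem{gk} I. C. Gohberg and M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space} (American Mathematical Society, 1970).
\bibitem{hein} O. Hein\"avaara, Tracial joint spectral measures, arXiv:2310.03227.
\bibitem{long} Z. Long, Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections, arXiv:2610.10158.
\bibitem{cm} P. Calabrese and M. Mintchev, Correlation functions of one-dimensional anyonic fluids, arXiv:cond-mat/0703117.
\bibitem{keilmann} T. Keilmann, S. Lanzmich, I. McCulloch and M. Roncaglia, Statistically induced phase transitions and anyons in 1D optical lattices, Nat. Commun. \textbf{2}, 361 (2011).
\end{thebibliography}

\end{document}
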